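\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\Td}{T^{\delta}}
\newcommand{\Tdg}{T^{\delta}_g}
\newcommand{\Tn}{T^{\bar\delta,nc}}
\newcommand{\Tng}{T^{\bar\delta,nc}_g}
\newcommand{\Tc}{T^{\bar\delta}}
\newcommand{\Tcg}{T^{\bar\delta}_g}
\newcommand{\Ld}{L^{\bar\delta}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\ax}[1]{\textup{(\texttt{#1})}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Jet}{Jet}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof for generic derivations]{A short proof of the model completion theorem for derivations on algebraically bounded structures}
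\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornasiero and Terzo proved that a model complete, algebraically bounded theory of fields, expanded by a derivation, has a model completion. We give a short proof, which extends an embedding by prescribing it on a transcendence basis and on the first derivatives of that basis. The same proof covers several non-commuting derivations. For commuting derivations we give an axiom scheme with no coherence or irreducibility condition, whose consistency follows from a single identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be an $L$-structure expanding a field of characteristic $0$, with theory $T$. We assume that $\K$ is \textbf{algebraically bounded}: in models of $T$, an element is algebraic over a set in the sense of model theory exactly when it is algebraic over the field generated by that set and $\dcl(\emptyset)$. Real closed fields, $p$-adically closed fields, pseudofinite fields and algebraically closed valued fields have this property.

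Write $\Td$ for the theory of models of $T$ with a derivation $\delta$. Let $\Tdg$ be obtained by adding the following scheme, where $\Pi_n$ is the projection onto the first $n$ coordinates.
\begin{quote}
\ax{Wide} If $X\subseteq K^n\times K^n$ is $L$-definable with parameters and $\dim\Pi_n(X)=n$, then $(\bar c,\delta\bar c)\in X$ for some $\bar c\in K^n$.
\end{quote}
Our aim is a simpler proof of the main theorem of Fornasiero and Terzo \cite{FT}.

\begin{thm}\label{thm:main}
For model complete $T$, the model completion of $\Td$ exists and is $\Tdg$.
\end{thm}

We also prove their results on $k$ derivations. Here $\Tc$ is the theory in which the derivations commute, and $\Tn$ is the theory in which no relation is imposed.

\begin{thm}\label{thm:several}
There are complete theories $\Tng\supseteq\Tn$ and $\Tcg\supseteq\Tc$ which, for model complete $T$, are the model completions of $\Tn$ and $\Tc$. Whether or not $T$ is model complete, modulo each of $\Tdg$, $\Tng$, $\Tcg$ every formula is equivalent to an $L$-formula in the derivatives of its variables. These three theories inherit quantifier elimination, stability and NIP from $T$.
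\end{thm}

Theorem~\ref{thm:main} is proved in \S\ref{sec:one}. The proof in \cite{FT} first rewrites differential terms as definable functions of jets. It then passes from \ax{Wide} to a one-variable scheme \ax{Deep}, distinguishes cases according to the order of an element, and solves for the higher derivatives. We need none of these steps. If $\bar u$ is a transcendence basis of a differential field extension, then \ax{Wide} says exactly that the $L$-type of $(\bar u,\delta\bar u)$ is finitely satisfiable by tuples $(\bar v,\delta\bar v)$. An embedding that respects $\delta$ on $\bar u$ then respects it everywhere.

The saving is larger for commuting derivations (\S\ref{sec:comm}). In \cite{FT} that case requires configurations, derivations induced on the function fields of their components, and a local-to-global theorem for commutation. Here these are replaced by one induction, based on the identity \eqref{eq:key}.

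The other two axiomatizations of $\Tdg$ found in \cite{FT} are recovered in \S\S\ref{sec:nc}, \ref{sec:PP}. No result of \cite{FT} is used, nor is the existence of differentially closed fields.

\subsection{Earlier work}

For pure fields of characteristic $0$ and one derivation, the model completion is due to Robinson \cite{Robinson}. Blum \cite{Blum} found one-variable axioms, together with the criterion of adjoining one element at a time. Pierce and Pillay \cite{PP} found axioms involving only first derivatives. Pierce \cite[Thm.~1.6]{Pierce04} observed that such axioms need only prescribe the derivation on a transcendence basis, and Lemma~\ref{lem:B} is a form of this idea for types.

Commuting derivations were treated by McGrail \cite{McGrail} and, over large fields, by Tressl \cite{Tressl}, in both cases through characteristic sets. Non-commuting derivations were treated by Moosa and Scanlon \cite{MS}. The o-minimal analogue of the theorem is due to Fornasiero and Kaplan \cite{FK}. Later papers on algebraically bounded structures, such as \cite{KK,FKM}, quote the theorem from \cite{FT}.

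The schemes \ax{Wide} and \ax{Deep}, and their non-commuting versions, come from \cite{FT}. The back-and-forth system of Proposition~\ref{prop:crit} is used by Pillay, Point and Rideau-Kikuchi \cite[\S1]{PPR}, who obtain the extension property from existential closedness. We obtain it directly from the axioms.

Lemma~\ref{lem:commA} rests on the classical principle that integrability can be tested at common multiples of leaders, as in Rosenfeld's lemma \cite{Rosenfeld}. Its closest antecedents are Pierce's theorem on extending differential kernels \cite[\S4]{Pierce14} and its refinement by Gustavson and Le\'on S\'anchez \cite[\S3]{GL}, on which the axioms in \cite{LS} are based. Those arguments extend partially defined derivations step by step. We define total derivations once, and then check that they take the intended values.

\section{Algebraic boundedness and dimension}

In the original definition \cite{Dries}, $\K$ is algebraically bounded if to each formula $\phi(\bar x,y)$ one can attach finitely many polynomials $p_i\in\K[\bar x,y]$ so that every finite set $\phi(\bar a,\K)$ consists of roots of some $p_i(\bar a,y)\neq0$. Put $F=\dcl(\emptyset)$, a subfield of every model of $T$.

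\begin{fact}[\cite{Dries}, \cite{JY}]\label{fact:ab}
This definition is equivalent to the one in the introduction: in every model of $T$, $\acl(S)$ consists of the elements algebraic over the field $F(S)$. It implies that $T$ eliminates $\exists^\infty$.
\end{fact}

From now on, \emph{definable} means $L$-definable with parameters. If $M\models T$ and $X\subseteq M^n$ is definable, $\dim X$ is the greatest transcendence degree over $M$ of a point of $X$ in an elementary extension. We call $X$ \textbf{large} if $\dim X=n$. The next lemma is standard, and it is our only use of algebraic boundedness.

\begin{lemma}\label{lem:large}
Let $X\subseteq M^n$ be definable over a subfield $A\supseteq F$. The following are equivalent:
\begin{enumerate}
\item $X$ is large;
\item $M\models\exists^\infty x_1\cdots\exists^\infty x_n\,(\bar x\in X)$;
\item in some elementary extension, $X$ has a point whose coordinates are algebraically independent over $A$.
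\end{enumerate}
In particular, largeness is a first-order condition on the parameters.
\end{lemma}

\begin{proof}
For $n=1$, (2)$\Leftrightarrow$(3) follows from compactness and Fact~\ref{fact:ab}. For $n>1$, apply that case to $\exists^\infty x_2\cdots\exists^\infty x_n\,(\bar x\in X)$, and use induction over $A(x_1)$. Finally, (1) is (3) for $A=M$, and (2) does not depend on $A$.
\end{proof}

We also need two textbook properties of derivations.

\begin{fact}[{\cite[Ch.~II, \S17]{ZS}}]\label{fact:der}
Let $E\subseteq M$ be fields of characteristic $0$.
\begin{enumerate}
\item The kernel of a derivation $E\to M$ is a relatively algebraically closed subfield of $E$.
\item A derivation of $E$ extends to a derivation of $M$ taking arbitrarily prescribed values on a given tuple algebraically independent over $E$.
\end{enumerate}
\end{fact}

\subsection{Assumptions}

Fix $k\geq1$, put $\bar\delta=(\delta_1,\dots,\delta_k)$ and $\Ld=L\cup\bar\delta$, and fix derivations $\eta_1,\dots,\eta_k$ of $F$. The theory $\Tn$ adds to $T$ that each $\delta_i$ is a derivation extending $\eta_i$. When the $\eta_i$ commute, $\Tc$ adds further that the $\delta_i$ commute. For $k=1$ both are $\Td$.

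These theories are consistent. Extend each $\eta_i$ to $\K$ by giving it the value $0$ on a fixed transcendence basis over $F$; by Fact~\ref{fact:der}(1), the extensions commute if the $\eta_i$ do.

Differential subfields are always assumed to contain $F$. We write $A\langle b\rangle$ for the differential field generated by $b$ over $A$, and $\Jet\bar x$ for the tuple of all iterated derivatives of $\bar x$, including $\bar x$ itself. In axiom schemes, $K$ denotes the model under consideration.

\section{Generic derivation}\label{sec:one}

\subsection{Model completion}

In this subsection $U$ is any of $\Td$, $\Tn$, $\Tc$. A theory $U^*\supseteq U$ is the \textbf{model completion} of $U$ if every model of $U$ extends to a model of $U^*$, and any two such extensions are elementarily equivalent over the original model.

\begin{definition}
Let $B,C\models U$. A map $f\colon A\to C$ is \textbf{admissible} if $A$ is a differential subfield of $B$, and $f$ is $L$-elementary and commutes with the derivations.
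\end{definition}

\begin{proposition}\label{prop:crit}
Suppose that $U^*\supseteq U$ has the following two properties.
\begin{itemize}
\item[(A)] Every model of $U$ extends to a model of $U^*$.
\item[(B)] Let $B,C\models U^*$, let $f\colon A\to C$ be admissible, where $A\subseteq B$, and let $b\in B$. If $C$ is $|A|^+$-saturated, then $f$ extends to an admissible map on $A\langle b\rangle$.
\end{itemize}
Then:
\begin{enumerate}
\item if $T$ is model complete, $U^*$ is the model completion of $U$;
\item $U^*$ is complete, and every $\Ld$-formula $\alpha(\bar x)$ is equivalent modulo $U^*$ to $\beta(\Jet\bar x)$ for some $L$-formula $\beta$. In particular, $U^*$ eliminates quantifiers if $T$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that an admissible map $f$ between models $B,C$ of $U^*$ is $\Ld$-elementary. Let $\kappa$ be the cardinality of its domain. We may assume that $B$ and $C$ are $\kappa^+$-saturated. Inverses of admissible maps are admissible, so by (B) the admissible maps of size $\kappa$ form a back-and-forth system. They preserve $L$-formulas and the formulas $\delta_ix=y$. After subterms are named by new variables, every $\Ld$-formula is built from these by connectives and quantifiers. Hence they preserve all $\Ld$-formulas.

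(1) If $T$ is model complete and $A\models U$ is a substructure of $B$ and of $C$, the identity of $A$ is admissible, hence elementary. Together with (A), this is the assertion.

(2) The theory is consistent by (A), and complete because the identity of $F$ is admissible. If $\Jet\bar a$ and $\Jet\bar b$ have the same $L$-type, then $\Jet\bar a\mapsto\Jet\bar b$ extends to an admissible map on $F\langle\bar a\rangle$. So $\bar a$ and $\bar b$ have the same $\Ld$-type, and compactness gives $\beta$.
\end{proof}

\begin{remark}\label{rem:chain}
Each of our axioms says that, if some parameters and their derivatives satisfy an $L$-formula, then a certain definable set contains a tuple of derivatives. Moreover, the union of an $L$-elementary chain of models of $U$ is a model of $U$. By the usual chain construction, (A) therefore reduces to the following: given $A\models U$ and one axiom whose hypothesis holds for given parameters in $A$, the conclusion holds in some $L$-elementary extension of $A$ that is a model of $U$.
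\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

The scheme \ax{Wide} is first order by Lemma~\ref{lem:large}. By Proposition~\ref{prop:crit}, the theorem follows from the next two lemmas.

\begin{lemma}\label{lem:A}
$\Tdg$ satisfies \textup{(A)}.
\end{lemma}

\begin{proof}
Let $A\models\Td$, and let $X\subseteq A^n\times A^n$ be definable with $\Pi_n(X)$ large. In some $L$-elementary extension $M$ there is $(\bar u,\bar v)\in X(M)$ with $\bar u$ algebraically independent over $A$. Extend $\delta$ to $M$ so that $\delta\bar u=\bar v$, and apply Remark~\ref{rem:chain}.
\end{proof}

\begin{lemma}\label{lem:B}
$\Tdg$ satisfies \textup{(B)}.
\end{lemma}

\begin{proof}
Identify $A$ with $f(A)$. Let $\bar u$ be a possibly infinite transcendence basis of $E=A\langle b\rangle$ over $A$, and let $q(\bar x,\bar y)$ be the $L$-type of $(\bar u,\delta\bar u)$ over $A$.

A formula $\phi\in q$ involves only finitely many pairs of variables $(x_j,y_j)$. The projection of its solution set onto these $x_j$ contains the corresponding part of $\bar u$. By Lemma~\ref{lem:large}, the projection is large in $B$, and hence in $C$. By \ax{Wide}, $\phi(\bar x,\delta\bar x)$ has a solution in $C$.

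By saturation, there is $\bar v$ in $C$ such that $(\bar v,\delta\bar v)$ realizes $q$. By saturation again, $f$ extends to an $L$-elementary map $g\colon E\to C$ with $g(\bar u)=\bar v$ and $g(\delta\bar u)=\delta\bar v$. Regard $E$ as a subfield of $C$ through $g$. Then $g\circ\delta-\delta\circ g$ is a derivation $E\to C$ that vanishes on $A$ and on $\bar u$. By Fact~\ref{fact:der}(1) it vanishes on $E$, so $g$ is admissible.
\end{proof}

\section{Several non-commuting derivations}\label{sec:nc}

Let $\Gamma$ be the free monoid on $\bar\delta$, with identity $1$. Write $\mu\preceq\theta$ if $\theta\in\Gamma\mu$, and let $<$ order words by length and then lexicographically. This order has type $\omega$, and
\begin{equation}\label{eq:rank}
\mu<\delta_i\mu,\qquad \nu<\mu\ \Rightarrow\ \delta_i\nu<\delta_i\mu .
\end{equation}
For $\cV\subseteq\Gamma$ put $b^{\cV}=(\theta b)_{\theta\in\cV}$, and put $b^{<\theta}=(\mu b)_{\mu<\theta}$. We write $\Pi_{\cF}$ for the projection onto the coordinates in $\cF$. Consider the following schemes.
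\begin{quote}
\ax{nc-Wide} If $X\subseteq K^n\times K^{kn}$ is definable and $\Pi_n(X)$ is large, then $(\bar c,\delta_1\bar c,\dots,\delta_k\bar c)\in X$ for some $\bar c\in K^n$.

\smallskip
\ax{nc-Deep} Let $\cV\subseteq\Gamma$ be finite, nonempty and $\preceq$-initial, and let $\cF$ be its set of non-maximal elements. If $Z\subseteq K^{\cV}$ is definable and $\Pi_{\cF}(Z)$ is large, then $c^{\cV}\in Z$ for some $c\in K$.
\end{quote}
For $k=1$ these are the schemes \ax{Wide} and \ax{Deep} of \cite{FT}. Let $\Tng$ be $\Tn$ together with \ax{nc-Wide}.

\begin{thm}\label{thm:nc}
$\Tng$ satisfies \textup{(A)} and \textup{(B)}.
\end{thm}

\begin{proof}
Read $\delta\bar u$ as $(\delta_1\bar u,\dots,\delta_k\bar u)$ in the two proofs above. In Lemma~\ref{lem:A}, extend each $\delta_i$ separately. At the end of Lemma~\ref{lem:B}, consider each $g\circ\delta_i-\delta_i\circ g$ separately.
\end{proof}

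\begin{proposition}
Modulo $\Tn$, the schemes \ax{nc-Wide} and \ax{nc-Deep} are equivalent.
\end{proposition}

\begin{proof}
Assume \ax{nc-Wide}, and let $\cV,\cF,Z$ be as in \ax{nc-Deep}. Let $X$ consist of the tuples $(x_\mu,y_{i,\mu})_{\mu\in\cF,\,i\leq k}$ for which some $z\in Z$ satisfies $x_\mu=z_\mu$ for $\mu\in\cF$, and $y_{i,\mu}=z_{\delta_i\mu}$ whenever $\delta_i\mu\in\cV$. Its projection onto $K^{\cF}$ is $\Pi_{\cF}(Z)$. So there is $z\in Z$ with $\delta_iz_\mu=z_{\delta_i\mu}$ whenever $\delta_i\mu\in\cV$. Thus $z=c^{\cV}$ for $c=z_1$.

It follows that the theory given by \ax{nc-Deep} is contained in $\Tng$ and satisfies (A). We show that it satisfies (B). It is then complete, and so equivalent to $\Tng$.

In the proof of Lemma~\ref{lem:B}, choose $\bar u=b^{\cF}$, where $\cF$ is now the set of $\theta$ such that $\theta b$ is transcendental over $A(b^{<\theta})$. If $\theta\notin\cF$, differentiating the minimal polynomial of $\theta b$ and using \eqref{eq:rank} gives $\delta_i\theta b\in A(b^{<\delta_i\theta})$. Hence $\cF$ is $\preceq$-initial.

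The axioms were used only to solve $\phi(\bar x,\bar\delta\bar x)$ for $\phi\in q$, which is trivial if $\cF$ is empty. Otherwise, the variables of $\phi$ are among the $x_\mu,y_{i,\mu}$ with $\mu$ in a finite nonempty initial set $\cF_0\subseteq\cF$. The set $\cV=\cF_0\cup\bigcup_i\delta_i\cF_0$ is initial, and its non-maximal elements form $\cF_0$. The set
\[
Z=\{z:\phi((z_\mu)_{\mu\in\cF_0},(z_{\delta_i\mu})_{\mu\in\cF_0,\,i\leq k})\}
\]
contains $b^{\cV}$, so $\Pi_{\cF_0}(Z)$ is large. By \ax{nc-Deep} there is $c\in C$ with $c^{\cV}\in Z$, and $c^{\cF_0}$ is the required solution.
\end{proof}

\section{Several commuting derivations}\label{sec:comm}

Let $\Theta$ be the free commutative monoid on $\bar\delta$. Let $\preceq$ be divisibility, $|\theta|$ the degree, and $\Theta_r=\{\theta:|\theta|\leq r\}$. Order $\Theta$ by degree and then lexicographically. Again $<$ has type $\omega$ and satisfies \eqref{eq:rank}. We keep the notation $b^{\cV}$, $b^{<\theta}$, $\Pi_{\cF}$.

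\subsection{Systems}

For $K\models\Tc$, the $\delta_i$ extend to commuting derivations of $K[x_\theta:\theta\in\Theta]$ by
\begin{equation}\label{eq:chain}
\delta_iq=q^{\delta_i}+\sum_\nu\frac{\partial q}{\partial x_\nu}\,x_{\delta_i\nu},
\end{equation}
where $q^{\delta_i}$ is obtained by applying $\delta_i$ to the coefficients of $q$.

\begin{definition}
A \textbf{system} over $K$ consists of a finite set $\cP\subseteq\Theta$, a polynomial $p_\pi\in K[x_{\leq\pi}]$ for each $\pi\in\cP$, and an integer $r\geq|\operatorname{lcm}\cP|$. We put
\[
s_\pi=\partial p_\pi/\partial x_\pi,\qquad p_{\pi,\theta}=\gamma p_\pi\quad\text{for }\theta=\gamma\pi .
\]
Let $\cF$ be the set of $\theta\in\Theta$ divisible by no element of $\cP$, and let
\[
V=\{z\in K^{\Theta_r}:\ s_\pi(z)\neq0\text{ and }p_{\pi,\theta}(z)=0\text{ whenever }\pi\in\cP,\ \pi\preceq\theta\in\Theta_r\}.
\]
\end{definition}

By \eqref{eq:rank} and \eqref{eq:chain}, $p_{\pi,\theta}\in K[x_{\leq\theta}]$ and $\partial p_{\pi,\theta}/\partial x_\theta=s_\pi$. For $\theta\neq\pi$ we have, more precisely,
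\begin{equation}\label{eq:lin}
p_{\pi,\theta}\in s_\pi x_\theta+K[x_{<\theta}].
\end{equation}

\subsection{The axioms}

Let $\Tcg$ be $\Tc$ together with the following scheme.
\begin{quote}
\ax{Comm} For every system over $K$ and every definable $X\subseteq V$, if $\Pi_{\cF\cap\Theta_r}(X)$ is large, then $a^{\Theta_r}\in X$ for some $a\in K$.
\end{quote}
Fix $\cP$, $r$ and the degrees of the $p_\pi$. The coefficients of the $p_{\pi,\theta}$ are then fixed polynomials in the coefficients of the $p_\pi$ and their derivatives. So the scheme is first order, and has the form described in Remark~\ref{rem:chain}.

\begin{thm}\label{thm:comm}
$\Tcg$ satisfies \textup{(A)} and \textup{(B)}.
\end{thm}

We prove the two properties in turn.

\begin{lemma}\label{lem:commA}
Let $A\models\Tc$, and let a system over $A$ and a set $X$ satisfy the hypothesis of \ax{Comm}. Then some $L$-elementary extension $M\models\Tc$ of $A$ has an element $a$ with $a^{\Theta_r}\in X(M)$.
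\end{lemma}

\begin{proof}
Let $M$ be an $|A|^+$-saturated elementary extension of the $L$-structure $A$. Choose $(c_\theta)_{\theta\in\Theta_r}\in X(M)$ whose coordinates in $\cF\cap\Theta_r$ are algebraically independent over $A$. Define $c_\theta$ for $|\theta|>r$ by recursion along $<$, as follows.
\begin{itemize}
\item If $\theta\in\cF$, take $c_\theta$ transcendental over $A(c_{<\theta})$.
\item Otherwise, pick one $\pi\in\cP$ dividing $\theta$, and solve $p_{\pi,\theta}(c)=0$ for $c_\theta$. This is possible by \eqref{eq:lin}, since $s_\pi(c)\neq0$.
\end{itemize}
Complete $(c_\mu)_{\mu\in\cF}$ by a set $I$ to a transcendence basis of $M$ over $A$. Extend $\delta_i$ to a derivation $D_i$ of $M$ that vanishes on $I$ and satisfies $D_ic_\mu=c_{\delta_i\mu}$ for $\mu\in\cF$. We prove by induction on $\theta$ that:
\begin{itemize}
\item[(a)] $p_{\pi,\theta}(c)=0$ for every $\pi\in\cP$ dividing $\theta$;
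\item[(b)] $D_ic_\mu=c_\theta$ whenever $\theta=\delta_i\mu$.
\end{itemize}

Assume both statements below $\theta$. Suppose that $\theta=\delta_i\mu$ and that $\pi\in\cP$ divides $\mu$, and put $q=p_{\pi,\mu}$. By \eqref{eq:chain} and by (a) for $\mu$,
\begin{align*}
p_{\pi,\theta}(c)=(\delta_iq)(c)&=q^{\delta_i}(c)+\sum_{\nu\leq\mu}\frac{\partial q}{\partial x_\nu}(c)\,c_{\delta_i\nu},\\
0=D_i(q(c))&=q^{\delta_i}(c)+\sum_{\nu\leq\mu}\frac{\partial q}{\partial x_\nu}(c)\,D_ic_\nu .
\end{align*}
For $\nu<\mu$ we have $\delta_i\nu<\theta$, so the corresponding terms agree by (b). Subtracting gives
\begin{equation}\label{eq:key}
p_{\pi,\theta}(c)=s_\pi(c)\,(c_\theta-D_ic_\mu).
\end{equation}

If $|\theta|\leq r$, then (a) holds because $X\subseteq V$, and it is vacuous if $\theta\in\cF$. In the remaining case $|\theta|>r$, so some $\delta_i$ has a greater exponent in $\theta$ than in $\operatorname{lcm}\cP$. Write $\theta=\delta_i\mu$. Every $\pi\in\cP$ dividing $\theta$ then divides $\mu$, so \eqref{eq:key} applies to all of them with the same $i$ and $\mu$. For one of them the left side is $0$, by the choice of $c_\theta$. Hence $c_\theta=D_ic_\mu$, and the left side is $0$ for all of them. This proves (a).

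For (b), let $\theta=\delta_i\mu$ with $i$ arbitrary. If $\mu\in\cF$, use the definition of $D_i$. Otherwise some $\pi\in\cP$ divides $\mu$, and (b) follows from (a) and \eqref{eq:key}. The induction is complete.

By (b), $D_iD_jc_\mu=c_{\delta_i\delta_j\mu}=D_jD_ic_\mu$. The derivation $[D_i,D_j]$ thus vanishes on $A$, on the $c_\mu$ and on $I$, and so on $M$ by Fact~\ref{fact:der}(1). Therefore $(M,D_1,\dots,D_k)\models\Tc$. By (b), $a=c_1$ satisfies $\theta a=c_\theta$ for all $\theta$.
\end{proof}

By Remark~\ref{rem:chain}, this gives (A).

\begin{lemma}
$\Tcg$ satisfies \textup{(B)}.
\end{lemma}

\begin{proof}
Identify $A$ with $f(A)$. Let $\cB$ be the set of $\theta$ such that $\theta b$ is algebraic over $A(b^{<\theta})$, and let $\cP$ be its set of $\preceq$-minimal elements. An antichain in $\mathbb N^k$ is finite (Dickson's lemma), so $\cP$ is finite. The associated set $\cF$ is disjoint from $\cB$, so $b^{\cF}$ is algebraically independent over $A$.

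For $\pi\in\cP$, clear denominators in the minimal polynomial of $\pi b$ over $A(b^{<\pi})$. This gives $p_\pi\in A[x_{\leq\pi}]$ with $p_\pi(b^\Theta)=0$ and $s_\pi(b^\Theta)\neq0$. Differentiating, we get $p_{\pi,\theta}(b^\Theta)=0$ for all $\theta\succeq\pi$. The $p_{\pi,\theta}$ have coefficients in $A$, and are the same whether computed in $B$ or in $C$.

Let $\phi$ belong to the $L$-type of $b^\Theta$ over $A$. Choose $r\geq|\operatorname{lcm}\cP|$ such that $\phi$ involves only variables indexed by $\Theta_r$, and let $X$ be the set of points of $V$ satisfying $\phi$. Then $X$ is definable over $A$ and contains $b^{\Theta_r}$. So $\Pi_{\cF\cap\Theta_r}(X)$ is large in $B$, and hence in $C$. By \ax{Comm}, $\phi(x^\Theta)$ has a solution in $C$.

By saturation, there is $c\in C$ such that $c^\Theta$ and $b^\Theta$ have the same $L$-type over $A$. Then $\theta b\mapsto\theta c$ extends $f$ to an admissible map on $A\langle b\rangle$.
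\end{proof}

\begin{remark}
The scheme \ax{Comm} differs from the one in \cite{FT}, but model completions are unique, so for model complete $T$ we obtain the same theory. The same holds for arbitrary $T$, by passing to its Morleyization.
\end{remark}

\section{Stability and NIP}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
By Lemmas~\ref{lem:A} and~\ref{lem:B} and Theorems~\ref{thm:nc} and~\ref{thm:comm}, Proposition~\ref{prop:crit} applies to all three theories. Only stability and NIP remain. Any formula $\alpha(\bar x;\bar y)$ is equivalent to $\beta(\Jet\bar x;\Jet\bar y)$ for some $L$-formula $\beta$. If some tuples witness the order property, or the independence property, for $\alpha$, then their jets witness it for $\beta$.
\end{proof}

\section{Pierce--Pillay axioms}\label{sec:PP}

Let $k=1$. The third axiomatization in \cite{FT} is the following.
\begin{quote}
\ax{PP} Let $\bar p$ be a finite tuple in $K[x_1,\dots,x_n]$, let $J$ be its Jacobian matrix, and let $d$ be the dimension of its zero set in $K^n$. Let $X\subseteq K^n\times K^n$ be definable with $\dim\Pi_n(X)=d$. Suppose that every $(\bar u,\bar v)\in X$ satisfies
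\[
\bar p(\bar u)=0,\qquad \operatorname{rank}J(\bar u)=n-d,\qquad \bar p^{\,\delta}(\bar u)+J(\bar u)\bar v=0 .
\]
Then $(\bar c,\delta\bar c)\in X$ for some $\bar c\in K^n$.
\end{quote}
This is first order, because a definable set has dimension at least $d$ exactly when its projection onto some $d$ coordinates is large.

\begin{thm}
Modulo $\Td$, the schemes \ax{PP} and \ax{Wide} are equivalent.
\end{thm}

\begin{proof}
Taking $\bar p$ empty in \ax{PP} gives \ax{Wide}. Since $\Tdg$ is complete, it suffices to show that \ax{PP} is consistent with $\Td$. We use Remark~\ref{rem:chain}.

Let $A\models\Td$ and let $\bar p,X$ be as in \ax{PP}. In an $L$-elementary extension $M$, choose $(\bar u,\bar v)\in X(M)$ with $\bar u$ of transcendence degree $d$ over $A$. As $D$ ranges over the derivations of $M$ extending $\delta$, the tuples $D\bar u$ form an affine subspace of $M^n$. Its dimension is at least $d$ by Fact~\ref{fact:der}(2). It is contained in the solution space of $\bar p^{\,\delta}(\bar u)+J(\bar u)\bar y=0$, which has dimension $d$. The two spaces therefore coincide, and $\bar v=D\bar u$ for some $D$.
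\end{proof}

\end{document}
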